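\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\LieG}{\mathfrak{g}}
\newcommand{\LieT}{\mathfrak{t}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ima}{\mathrm{i}}
\newcommand{\Borel}{\mathrm{Borel}}
\newcommand{\Mob}{\mathsf{M\ddot{o}b}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\threeone}{III$_1$}
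\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The anomaly of a loop group net via one coroot circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bischoff and Karmakar proved that, for a compact simply connected simple
  Lie group $G$, jump loops give a $G$-kernel on the local factor of the
  level-$k$ loop group net, and that its Sutherland obstruction is the
  level. We give a short proof that treats all types and levels at once.
  The obstruction is read off from one commutator on a coroot circle.
  Faithfulness follows from M\"obius covariance and the two lowest energy
  levels of the vacuum module. Lattice nets, $\alpha$-induction, strong
  additivity and the classification of sectors are not used.
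\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A $G$-kernel on a factor carries a class in $H^3_{\Borel}(G,\TT)$, which
obstructs lifting it to an action~\cite{Su80}. Bischoff and Karmakar have
computed this class for kernels coming from conformal nets, first for tori
acting on lattice nets~\cite{BK24} and then for simple groups acting on loop
group nets~\cite{BK26}. This note gives a simpler proof of the main theorem
of the second paper.

Let $R$ denote the hyperfinite type \threeone{} factor. The basic class
$c_G\in H^4(BG,\ZZ)$ and the isomorphism
$\tau\colon H^4(BG,\ZZ)\to H^3_{\Borel}(G,\TT)$ are recalled in
Section~\ref{ssec:Kernels}.

\begin{thm}[Anomaly is the level; {\cite[Theorem~1.1]{BK26}}]
  \label{thm:Main}
  For every compact connected simply connected simple Lie group $G$ and
  every integer $k\ge1$, the jump-loop construction yields a $G$-kernel
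  \[
    \theta_k\colon G\longrightarrow\Out(\A_{G_k}(I)),
    \qquad \A_{G_k}(I)\cong R,
  \]
  with Sutherland obstruction $\tau(kc_G)$. If $G$ is any compact simply
  connected semisimple group, then each class in $H^4(BG,\ZZ)$ occurs as the
  obstruction of a $G$-kernel on $R$.
\end{thm}

In~\cite{BK26} the class is first found in simply laced types at level one,
by passing to a lattice net and invoking the $\alpha$-induction computation
of~\cite{BK24}. Tensor powers and index-one embeddings then reach the other
levels and types. Faithfulness is reduced to the centre by Yamabe's theorem.
The centre is handled with strong additivity, obtained from complete
rationality, and with its action on the level-$k$ highest weights. We use
none of these inputs. The argument stays in the vacuum representation of the
given group at the given level, and it has three steps.

\smallskip
\noindent\textbf{(i) Jump loops.} A path from $e$ to $g$ acts on the local
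factor by conjugation, and closed paths act by inner automorphisms. This
defines $\theta_k$ (Proposition~\ref{prop:Jump}).

\smallskip
\noindent\textbf{(ii) One circle.} Over the circle of a short coroot,
$\theta_k$ lifts to a one-parameter group $\beta_s$ with $\beta_1=\Ad v$. The
adjoint action of the loop group gives $\beta_s(v)=\e^{2\pi\ima ks}v$, and
this phase determines the whole class (Proposition~\ref{prop:Class}).

\smallskip
\noindent\textbf{(iii) One spectrum.} If $\theta_k(\exp2\pi X)$ is trivial,
then $L_0+\ima\,\dd\pi(X)$ is unitarily equivalent to $L_0$ plus a constant.
For a shortest logarithm $X\neq0$ it has too many low eigenvalues for that
(Proposition~\ref{prop:Faithful}). Central and noncentral elements are
treated alike.

\subsection*{Earlier work}
The action of paths on the local factor goes back to Stolz and
Teichner~\cite[Section~5.4]{ST04}. They relate the level to the homotopy type
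of the resulting extension of $G$; see also~\cite{BCSS07,KLW23}. Step~(i) is
this construction in the form of~\cite[Section~3.1]{BK26}. The passage from a
phase to a three-cocycle in step~(ii) is due to Connes and
Jones~\cite{Co77,Jo79} and is used in~\cite[Section~4.1]{BK24}. The integral
producing the phase appears, for lattice nets, in~\cite[Section~4]{BK26}. We
observe that it can be evaluated in the loop group net itself, so that no
comparison of nets is needed. Step~(iii) borrows from Guido and
Longo~\cite[Theorem~2.3]{GL96} the idea of promoting dilation invariance to
M\"obius invariance, which here takes only Mautner's lemma~\cite{Ma57}. The
cocycle used there is modelled on that of the charged sectors of the
$\U(1)$ current~\cite{BMT88}, and the shifted Hamiltonian is the usual one of
spectral flow. Finally, the existence statement in the last sentence of
Theorem~\ref{thm:Main} also follows from a construction of Wassermann for
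arbitrary compact groups, described in~\cite[Section~2.1]{Ni26}. That
construction does not concern $\theta_k$, and we do not use it.

\subsection*{Organization}
Section~\ref{sec:Notation} lists the standard facts on which the proof rests.
Sections~\ref{sec:Jump}, \ref{sec:Circle} and~\ref{sec:Faithful} carry out
steps (i), (ii) and~(iii). Section~\ref{sec:Every} passes to semisimple groups
and completes the proof.

\section{Notation and preliminaries}
\label{sec:Notation}

Until Section~\ref{sec:Every}, $G$ is compact, connected, simply connected and
simple, with Lie algebra $\LieG$, and $k\ge1$ is fixed. The basic inner
product $\langle\cdot,\cdot\rangle$ on $\LieG$ gives short coroots squared
length $2$. For a Cartan subalgebra $\LieT$ we regard roots as real
functionals $\mu$, so that $[X,Y]=\ima\mu(X)Y$ for $X\in\LieT$ and $Y$ in the
root space. The coroots satisfy
\[
  \exp(2\pi\mu^\vee)=e,\qquad
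  \mu(X)=2\langle X,\mu^\vee\rangle/\langle\mu^\vee,\mu^\vee\rangle .
\]

Functions on the circle are $2\pi$-periodic functions of $x\in\RR$. We fix an
interval $I=(a,b)$ with $a<b<a+2\pi$. The smooth loop group is $\LL G$, and
$\LL_JG$ is the subgroup of loops equal to $e$ outside an interval $J$. Let
$\Mob$ be the \emph{universal cover} of the M\"obius group. It acts on $\RR$
by diffeomorphisms commuting with translation by $2\pi$, and it contains the
rotations $r_t(x)=x+t$. The symbol $\sim$ means equality up to a phase.

\subsection{The vacuum representation and its net}
\label{ssec:Vacuum}

The level-$k$ vacuum representation is a continuous homomorphism
$\pi\colon\LL G\to\PU(\Hil)$, with vacuum vector $\Omega$. We also write
$\pi(\gamma)$ for any unitary representative. For $\xi\in\LL\LieG$ one has
$\pi(\exp\xi)\sim\e^{\dd\pi(\xi)}$ with $\dd\pi(\xi)$ skew-adjoint, and on
smooth vectors
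\begin{equation}
  \label{eq:Bracket}
  [\dd\pi(\xi),\dd\pi(\eta)]
  =\dd\pi([\xi,\eta])+\frac{\ima k}{2\pi}\int_0^{2\pi}
   \langle\xi,\eta'\rangle\,\dd x .
\end{equation}
The net is $\A_{G_k}(J)=\pi(\LL_JG)''$, and we put $M=\A_{G_k}(I)$. We need
four standard facts.

\begin{enumerate}[label=\textup{(V\arabic*)},leftmargin=3em,itemsep=3pt]
\item\label{V:Ad} \emph{Adjoint action} \cite[Section~4.3]{PS86}. For
  $\gamma\in\LL G$ and $\xi\in\LL\LieG$,
  \[
    \pi(\gamma)\,\e^{\dd\pi(\xi)}\,\pi(\gamma)^*
    =\exp\Big(-\frac{\ima k}{2\pi}\int_0^{2\pi}
      \langle\gamma^{-1}\gamma',\xi\rangle\,\dd x\Big)\,
      \e^{\dd\pi(\Ad_\gamma\xi)} .
  \]
\item\label{V:Cov} \emph{Covariance} \cite{GW84}, \cite[Chapter~13]{PS86}.
  There is a strongly continuous unitary representation $U$ of $\Mob$ that
  fixes $\Omega$ and satisfies
  $U(m)\pi(\gamma)U(m)^*\sim\pi(\gamma\circ m^{-1})$. We write
  $U(r_t)=\e^{-\ima tL_0}$.
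\item\label{V:Modes} \emph{Modes} \cite[Chapter~9]{PS86}. For
  $Y\in\LieG_\CC$ put $Y_n=\dd\pi(Y\e^{\ima nx})$. Then $Y_n\Omega=0$ for
  $n\le0$, and $Y_1\Omega\ne0$ if $Y\neq0$. The vectors
  \[
    Y^{1}_{n_1}\cdots Y^{p}_{n_p}\Omega\qquad(p\ge0,\ n_j\ge1)
  \]
  span a dense subspace, and $L_0$ multiplies such a vector by $\sum_jn_j$.
\item\label{V:Net} \emph{Local algebras} \cite{GF93}; see also
  \cite[Propositions~1.1 and~1.2]{GL96} and \cite[Section~3]{DLR01}. The
  algebras of disjoint open intervals commute. For each proper interval $J$,
  the algebra $\A_{G_k}(J)$ is a hyperfinite factor of type \threeone{} for
  which $\Omega$ is separating.
\end{enumerate}
A hyperfinite type \threeone{} factor with separable predual is unique up to
isomorphism~\cite{Ha87}, so $M\cong R$.

\subsection{Kernels and their obstruction}
\label{ssec:Kernels}

Let $\Gamma$ be a compact Lie group, $N$ a factor, and
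$\theta\colon\Gamma\to\Out(N)$ a homomorphism with a Borel lift
$\alpha\colon\Gamma\to\Aut(N)$. It is a \emph{$\Gamma$-kernel} if it is
injective. Choose Borel \emph{defects} $u(g,h)\in\U(N)$ with
$\alpha_g\alpha_h=\Ad u(g,h)\,\alpha_{gh}$. The equation
\begin{equation}
  \label{eq:Associator}
  \alpha_g(u(h,l))\,u(g,hl)=\omega(g,h,l)\,u(g,h)\,u(gh,l)
\end{equation}
defines a $\TT$-valued three-cocycle, the \emph{associator}. Its class
$[\omega_\theta]\in H^3_{\Borel}(\Gamma,\TT)$ is the \emph{Sutherland
obstruction}, and it does not depend on the choices~\cite{Su80}. The class is
defined whether or not $\theta$ is injective, and it is compatible with
restriction to closed subgroups.

There are isomorphisms, natural in $\Gamma$,
\begin{equation}
  \label{eq:Tau}
  H^3_{\Borel}(\Gamma,\TT)\longrightarrow H^4_{\Borel}(\Gamma,\ZZ)
  \longrightarrow H^4(B\Gamma,\ZZ);
\end{equation}
see \cite{Wi73,WW15}. The first is the Bockstein map
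$[\e^{2\pi\ima w}]\mapsto[\delta w]$. For finite $\Gamma$ the second is the
usual identification of group cohomology with the cohomology of $B\Gamma$,
which respects cup products in all degrees. The inverse of the composite is
$\tau$.

For our $G$ one has $H^4(BG,\ZZ)=\ZZ c_G$, where $c_G$ restricts on a maximal
torus to the quadratic form $\frac12\langle\cdot,\cdot\rangle$ on the coroot
lattice \cite[Theorem~6]{He17}. Fix a short coroot $h$, and put
\[
  C=\RR/\ZZ,\qquad \iota\colon C\to G,\quad \iota(s)=\exp(2\pi sh).
\]
If $c_1$ generates $H^2(BC,\ZZ)$, the normalization of $c_G$ says that
\begin{equation}
  \label{eq:Basic}
  \iota^*c_G=\tfrac12\langle h,h\rangle\,c_1^2=c_1^2 .
\end{equation}

\begin{rmk}[Signs]
  The cocycle in~\eqref{eq:Bracket} and the associator~\eqref{eq:Associator}
  are those of~\cite[Section~2]{BK26}. The former fixes the orientation of
  the circle, which is that of~\cite{PS86}. Reversing this orientation, or the
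  sign of the Bockstein map, changes the sign of the class computed below and
  affects nothing else.
\end{rmk}

\section{The jump-loop homomorphism}
\label{sec:Jump}

Since $\LL_IG$ is normal in $\LL G$, the formula
$\alpha_\gamma=\Ad\pi(\gamma)|_M$ defines a continuous homomorphism
$\LL G\to\Aut(M)$. By locality, $\alpha_\gamma$ depends only on $\gamma|_I$.

A \emph{jump loop to $g$} is a loop equal to $e$ near $a$ and to $g$ near $b$.
Fix a smooth real periodic function $f$ with
\[
  f=0\ \text{ near }a,\qquad f=2\pi\ \text{ near }b .
\]
For $X\in\LieG$, the loop $\exp(fX)$ is then a jump loop to $\exp(2\pi X)$.

\begin{prop}[The outer homomorphism]
  \label{prop:Jump}
  For a jump loop $\gamma$ to $g$, the class
  $\theta_k(g)=[\alpha_\gamma]\in\Out(M)$ depends only on $g$. The map
  $\theta_k$ is a homomorphism with a Borel lift and Borel defects.
\end{prop}
\begin{proof}
  Jump loops form a group, and evaluation at $b$ maps it onto $G$ because
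  $\exp$ is surjective. Let $\eta$ be a jump loop to $e$. The loop $\eta_I$,
  equal to $\eta$ on $I$ and to $e$ elsewhere, is smooth. Hence
  $\alpha_\eta=\Ad\pi(\eta_I)$ with $\pi(\eta_I)\in M$. So
  $\gamma\mapsto[\alpha_\gamma]$ descends to a homomorphism on $G$.

  Choose a Borel map $g\mapsto X_g$ with $\exp(2\pi X_g)=g$, and put
  $\gamma_g=\exp(fX_g)$. Then $g\mapsto\alpha_{\gamma_g}$ is a Borel lift.
  A Borel section of $\U(\Hil)\to\PU(\Hil)$ gives the Borel defects
  $\pi\big((\gamma_g\gamma_l\gamma_{gl}^{-1})_I\big)$, $g,l\in G$.
\end{proof}

\section{The obstruction on a coroot circle}
\label{sec:Circle}

\begin{prop}[The class is the level]
  \label{prop:Class}
  $[\omega_{\theta_k}]=\tau(kc_G)$.
\end{prop}
\begin{proof}
  The automorphisms $\beta_s=\Ad\e^{s\,\dd\pi(fh)}|_M$, $s\in\RR$, form a
  one-parameter group with $[\beta_s]=\theta_k(\iota(s))$. The loop
  $\eta=\exp(fh)$ is a jump loop to $e$, so $\beta_1=\Ad v$ with
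  $v=\pi(\eta_I)\in M$. Now $\Ad_{\eta_I}$ fixes $h$, while
  $\eta_I^{-1}\eta_I'$ equals $f'h$ on $I$ and vanishes elsewhere. Since
  $\langle h,h\rangle=2$ and $\int_a^bff'\,\dd x=2\pi^2$, \ref{V:Ad} gives
  \[
    v\,\e^{s\,\dd\pi(fh)}\,v^*=\e^{-2\pi\ima ks}\,\e^{s\,\dd\pi(fh)},
    \qquad\text{that is,}\qquad
    \beta_s(v)=\e^{2\pi\ima ks}\,v .
  \]

  Represent elements of $C$ by numbers in $[0,1)$, and let
  $\varepsilon(r,s)=\lfloor r+s\rfloor$ be the carry cocycle. Then
  $(\beta_s)_{s\in[0,1)}$ is a Borel lift of $\theta_k\circ\iota$ with defects
  $v^{\varepsilon(r,s)}$. Both sides of~\eqref{eq:Associator} are scalar
  multiples of $v^{\lfloor r+s+t\rfloor}$, and comparing the scalars gives
  \[
    \omega(r,s,t)=\exp\big(2\pi\ima\,k\,r\,\varepsilon(s,t)\big).
  \]
  The real cochain $r\mapsto r$ has coboundary $\varepsilon$, and
  $\delta\varepsilon=0$. The Bockstein of $[\omega]$ is therefore
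  $k[\varepsilon\cup\varepsilon]$.

  Write $[\omega_{\theta_k}]=\tau(k'c_G)$ with $k'\in\ZZ$, and restrict to the
  cyclic subgroup $C_n\subset C$ of order $n$. There $c_1$ restricts to
  $\pm[\varepsilon]$, the Bockstein of the standard character up to sign, and
  $[\varepsilon]^2$ generates $H^4(C_n,\ZZ)\cong\ZZ/n$. Naturality
  of~\eqref{eq:Tau} together with~\eqref{eq:Basic} gives
  $k'[\varepsilon]^2=k[\varepsilon]^2$ in this group. Thus
  $k'\equiv k\pmod n$ for every $n$, and $k'=k$.
\end{proof}

\section{Faithfulness}
\label{sec:Faithful}

For a constant loop $X\in\LieG$, the operator $\dd\pi(X)$ preserves the
eigenspaces of $L_0$. Let $K_X=L_0+\ima\,\dd\pi(X)$ be the self-adjoint
operator determined by
\[
  \e^{-\ima tK_X}=\e^{t\,\dd\pi(X)}\,U(r_t).
\]

\begin{lem}[Innerness fixes the spectrum]
  \label{lem:Spectrum}
  If $\theta_k(\exp2\pi X)$ is trivial, then $K_X$ is unitarily equivalent to
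  $L_0+c$ for some $c\in\RR$.
\end{lem}
\begin{proof}
  For a smooth real periodic function $p$ put $W(p)=\pi(\exp(pX))$. Then
  \[
    W(p)W(q)\sim W(p+q),\qquad U(m)W(p)U(m)^*\sim W(p\circ m^{-1}).
  \]
  By hypothesis there is $u\in\U(M)$ with $\Ad W(f)=\Ad u$ on $M$.

  Let $\phi\colon\RR\to\RR$ be the smooth staircase function given by
  \[
    \phi=f\ \text{ on }[a,b],\qquad \phi=2\pi\ \text{ on }[b,a+2\pi],\qquad
    \phi(x+2\pi)=\phi(x)+2\pi .
  \]
  For $m\in\Mob$ the function $p_m=\phi-\phi\circ m^{-1}$ is periodic, and
  $p_{mn}=p_m+p_n\circ m^{-1}$. Hence $V(m)=W(p_m)U(m)$ is a continuous
  projective representation of $\Mob$. We compare it with $uU(m)u^*$ through
  the unitaries
  \begin{equation}
    \label{eq:z}
    z(m)=u^*V(m)u\,U(m)^*=u^*\cdot W(p_m)\cdot U(m)uU(m)^* .
  \end{equation}

  \emph{Dilations.} Let $(d_t)$ be the one-parameter subgroup of $\Mob$ fixing
  $a$ and $b$, and let $d=d_t$. The function $p_d$ vanishes outside $I$, so
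  $z(d)\in M$ by~\eqref{eq:z}. On $I$ it agrees with $f-f\circ d^{-1}$.
  Therefore $V(d)$ induces the same automorphism of $M$ as
  \[
    W(f-f\circ d^{-1})\,U(d)\sim W(f)\,U(d)\,W(f)^*,
  \]
  and hence the same as $uU(d)u^*$. So $z(d)$ is central in the factor $M$,
  and it is a scalar. In particular $V(d)$ fixes the ray $\ell=\CC u\Omega$.

  \emph{The whole group fixes $\ell$.} This is Mautner's argument. Through
  $V$, the group $\Mob$ acts continuously and isometrically on the space of
  rays, with the distance $\min_{\zeta\in\TT}\|\psi-\zeta\psi'\|$ between unit
  representatives. It is generated by two unipotent one-parameter subgroups
  $N_\pm$ such that $d_tnd_t^{-1}\to1$ as $t\to\pm\infty$ for $n\in N_\pm$.
  For such $n$, since $V(d_t)$ fixes $\ell$,
  \[
    \dist(V(n)\ell,\ell)=\dist\big(V(d_tnd_t^{-1})\ell,\ell\big)
    \longrightarrow0 .
  \]
  Thus $V(m)\ell=\ell$, that is, $z(m)\Omega\sim\Omega$, for all $m\in\Mob$.

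  \emph{Rotations.} Let $0<t<a+2\pi-b$. The proper interval $J=(a,b+t)$
  contains $I$ and $r_tI$, and $p_{r_t}$ vanishes outside $J$. So
  $z(r_t)\in\A_{G_k}(J)$ by~\eqref{eq:z}. As $\Omega$ is separating for this
  algebra, $z(r_t)$ is a scalar. Hence $V(r_t)\sim uU(r_t)u^*$ for small
  $t>0$, and then for all $t$ by the group law.

  Finally, $q(x)=\phi(x)-x$ is periodic and $p_{r_t}=q+t-q\circ r_t^{-1}$.
  It follows that
  \[
    u\,\e^{-\ima tL_0}\,u^*\sim V(r_t)\sim W(q)\,W(t)\,U(r_t)\,W(q)^*
    \sim W(q)\,\e^{-\ima tK_X}\,W(q)^* .
  \]
  The two outer terms are strongly continuous one-parameter groups, so they
  differ by a continuous character of $\RR$. Passing to generators proves the
  lemma.
\end{proof}

\begin{prop}[Every nontrivial jump is outer]
  \label{prop:Faithful}
  The homomorphism $\theta_k$ is injective.
\end{prop}
\begin{proof}
  Let $g\ne e$. Choose $X$ of least norm with $\exp(2\pi X)=g$, and a Cartan
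  subalgebra $\LieT$ containing $X$. For each root $\mu$ we also have
  $\exp2\pi(X-\mu^\vee)=g$. So $\|X\|\le\|X-\mu^\vee\|$, which says that
  $\mu(X)\le1$.

  We have $K_X\Omega=0$. If $Y\in\LieG_\CC$ has weight $\mu$, a root or zero,
  then \eqref{eq:Bracket} and~\ref{V:Modes} give
  \[
    [K_X,Y_n]=(n-\mu(X))\,Y_n .
  \]
  Take the $Y^j$ in~\ref{V:Modes} to be weight vectors. The resulting vectors
  span a dense subspace, and $K_X$ multiplies them by
  $\sum_j(n_j-\mu_j(X))\ge0$. So the spectrum of $K_X$ has minimum $0$.

  Since $X\neq0$, some root has $\mu(X)>0$. For a root vector $Y$ of this
  weight, $Y_1\Omega$ is a nonzero vector orthogonal to $\Omega$, with
  $K_X$-eigenvalue $1-\mu(X)\in[0,1)$. Thus the spectral subspace of $K_X$ for
  $[0,1)$ has dimension at least two.

  If $\theta_k(g)$ were trivial, Lemma~\ref{lem:Spectrum} would make $K_X$
  unitarily equivalent to $L_0+c$, and comparing the minima of the spectra
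  would give $c=0$. But the spectral subspace of $L_0$ for $[0,1)$ is
  $\CC\Omega$, a contradiction.
\end{proof}

\section{Every class for semisimple groups}
\label{sec:Every}

The remaining step is formal, and we follow~\cite[Section~5]{BK26}.

\begin{cor}[Realization on $R$]
  \label{cor:Every}
  Let $G$ be a compact simply connected semisimple Lie group and
  $c\in H^4(BG,\ZZ)$. Some $G$-kernel on $R$ has obstruction $\tau(c)$.
\end{cor}
\begin{proof}
  Write $G=\prod_jG_j$ with simple factors. Each $BG_j$ is $3$-connected, so
  the K\"unneth formula gives $H^4(BG,\ZZ)=\bigoplus_j\ZZ c_{G_j}$. Write
  $c=\sum_j(k_j-l_j)c_{G_j}$ with $k_j,l_j\ge1$.

  Let $M_j$ and $N_j$ be the local factors of $G_j$ at levels $k_j$ and $l_j$.
  Transport the level-$l_j$ lift and defects to the complex conjugate factor
  $\overline{N_j}$. This conjugates the associator, so the resulting kernel
  has obstruction $-\tau(l_jc_{G_j})$. Let $G$ act through its projections by
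  the tensor product of all the lifts on
  \[
    P=\overline{\bigotimes}_j\big(M_j\mathbin{\bar\otimes}\overline{N_j}\big),
  \]
  and take the tensor product of the defects. Associators multiply, so the
  obstruction is $\tau(c)$ by Proposition~\ref{prop:Class}. The factor $P$ is
  hyperfinite of type \threeone, so $P\cong R$.

  It remains to check injectivity. Suppose that $\alpha\otimes\alpha'=\Ad w$
  is inner on a tensor product of two factors. Some normal slice
  $y=(\id\otimes\varphi)(w)$ is nonzero, and $\alpha(x)y=yx$ for all $x$ in
  the first factor. Then $y^*y$ and $yy^*$ are scalars, so $y$ is a multiple
  of a unitary implementing $\alpha$. Hence, if $(g_j)_j$ acts on $P$ by an
  inner automorphism, each $g_j$ does so on $M_j$.
  Proposition~\ref{prop:Faithful} gives $g_j=e$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  By Propositions~\ref{prop:Jump} and~\ref{prop:Faithful}, $\theta_k$ is a
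  $G$-kernel on $\A_{G_k}(I)\cong R$. Its obstruction is given by
  Proposition~\ref{prop:Class}. The last assertion is
  Corollary~\ref{cor:Every}.
\end{proof}

\end{document}
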